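\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
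\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Open Borel Orbits and Langlands Duality]{Open Borel Orbits in Conormal Bundles and Langlands Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\GL_n$, Mellit conjectured and Aoki proved the following duality: when the Schubert variety $X(w)$ is smooth, the conormal bundle of a cell $C(v)\subseteq X(w)$ has an open Borel orbit exactly when $X(w_0v)$ is smooth along $C(w_0w)$. We prove this duality for every complex reductive group. In general the second condition must be imposed in the flag variety of the Langlands dual group. We also give a root-theoretic criterion for an open orbit that holds for all pairs $v\preceq w$ in all types. It is a special case of a characterization of the connected solvable groups that have an open orbit in the Lie algebra of their unipotent radical. The proofs involve no case analysis.
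\end{abstract}

\maketitle

{\footnotesize
MSC2020: 14M15, 17B08, 14L30, 52C35

Key Words and Phrases: Schubert varieties, conormal bundles, Langlands dual group, prehomogeneous vector spaces, free arrangements\par}

\section{Introduction}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, Weyl group $W$ and longest element $w_0$. For $w\in W$, we write $e_w=wB\in G/B$, and we denote the Schubert cell $Be_w$ by $C(w)$ and its closure by $X(w)$. Although $B$ has finitely many orbits on $G/B$, it need not have an open orbit in the conormal bundle of a cell. For $\GL_n$, such open orbits are related to rigid modules over preprojective algebras and to irreducibility of parabolic induction for $p$-adic groups. Lapid--M\'inguez \cite{LM18,LM25} discovered in this setting that, for $231$-avoiding $w$, they are governed by the singularities of a second Schubert variety. Mellit then proposed the following \cite[Conjecture 6.2]{LM25}.

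\begin{conjecture}\label{conj:mellit}
Let $G=\GL_n$, and suppose that $v\preceq w$ and that $X(w)$ is smooth. The conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit if and only if $X(w_0v)$ is smooth at $e_{w_0w}$.
\end{conjecture}

Aoki \cite{Aoki} recently proved this, even for factorial $X(w)$. He also characterized the pairs of permutations admitting an open orbit by the acyclicity of a sequence of graphs. His argument rests on the classification of maximal singular points in type $A$ \cite{BW}. Both sides of Conjecture~\ref{conj:mellit} make sense for any $G$, so one would like to know whether they are related in general, and why.

Taken literally, the conjecture fails in both directions in type $B_2$ (Remark~\ref{rem:B2}). We show that it becomes true once the two conditions are placed on opposite sides of Langlands duality. The dual group $\check G$ has the same Weyl group as $G$, and we write $\check X(w)$ for its Schubert varieties.

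\begin{theorem}\label{thm:main}
Let $G$ be any connected reductive group, and let $v\preceq w$.
\begin{enumerate}
\item If the conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit, then $\check X(w_0v)$ is smooth at $e_{w_0w}$.
\item If $X(w)$ is smooth, then the converse holds.
\end{enumerate}
In particular, Conjecture~\ref{conj:mellit} holds as stated in types $A$, $D$ and $E$.
\end{theorem}

Our second result decides the existence of an open orbit with no smoothness assumption. The conormal space at $e_v$ is a nilpotent Lie algebra, and the stabilizer of $e_v$ acts on it by the adjoint action. We solve the open orbit problem for all actions of this kind.

\begin{theorem}\label{thm:solvable}
Let $H=T\ltimes U$ be a connected solvable linear algebraic group over $\C$, with maximal torus $T$ and unipotent radical $U$. Let $\fu=\fu^1\supseteq\fu^2\supseteq\cdots$ be the lower central series of $\operatorname{Lie}(U)$, and let $R_k$ be the list of weights of $T$ on $\fu^k/\fu^{k+1}$, with multiplicity. Then $H$ has an open orbit in $\fu$ if and only if, for every $k\geq1$,
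\begin{equation}\label{eq:L}
\text{$R_k$ is linearly independent, and its span contains no element of $R_1\cup\dots\cup R_{k-1}$.}
\end{equation}
In this case the weight spaces of $\fu$ are lines, and a sum of nonzero weight vectors, one for each element of $R_1$, lies in the open orbit.
\end{theorem}

Thus the answer depends only on the lists $R_k$, and not on the structure constants. Theorem~\ref{thm:solvable} gives a criterion for every pair $v\preceq w$ in every type (Corollary~\ref{cor:pairs}). It applies equally to pattern groups and to inversion subgroups of Kac--Moody groups. We also show that an open orbit forces the weights to define a free hyperplane arrangement (Proposition~\ref{prop:free}), and we deduce a smoothness criterion for Schubert varieties (Corollary~\ref{cor:smooth}).

To prove Theorem~\ref{thm:main}, we deform a conormal vector $x$ to $s+x$, with $s$ in the Cartan subalgebra, and follow the zeros of the resulting vector field on a slice through $e_v$. If the orbit of $x$ is open, then for general $s$ there is exactly one zero in each cell between $C(v)$ and $C(w)$. We count the zeros by a degree formula involving a sum of coroots. The same sum is the total weight of the invariant curves through a point of a slice of the dual Schubert variety, and it detects whether that point is smooth.

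Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:criterion} we prove Theorem~\ref{thm:solvable}, and in Section~\ref{sec:zeros} we prove the degree formula. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, a version for $X(w)$ smooth only at $e_v$, and two consequences.

\begin{remark}
Goodwin \cite{Goodwin} and Lapid \cite{Lapid} give algorithms that test a linear action of a solvable group for an open orbit. Lapid's applies to arbitrary modules, whereas Theorem~\ref{thm:solvable} is a closed criterion for the adjoint one. Condition \eqref{eq:L} occurs among the hypotheses of the multiple addition theorem of Abe--Barakat--Cuntz--Hoge--Terao \cite{ABCHT}, who verify it for positive root systems. Our use of zero schemes is modeled on work of Akyildiz--Carrell \cite{AC}, Brion--Carrell \cite{BC} and Hausel--Rychlewicz \cite{HR} on regular nilpotent vector fields, which correspond to the case where $v$ is the identity. For $\GL_n$, Theorem~\ref{thm:main} is due to Aoki. We do not know whether his weakening of ``smooth'' to ``factorial'' is valid in other types.
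\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Our statements depend only on the root system, so we take $G$ semisimple and simply connected. Let $T\subseteq B$ be a maximal torus, let $r=\dim T$, and write $\fb=\ft\oplus\fn$. Let $\Phi^+$ be the set of roots of $\fn$, and let $\rho$ be half their sum. Choose root vectors with $[E_\beta,E_{-\beta}]=\beta^\vee$. For $y\in W$, put
\[
\Psi(y)=\{\beta\in\Phi^+: y\prec s_\beta y\}=\Phi^+\cap y\Phi^+ .
\]
The sum of the elements of $\Psi(y)$ is $\rho+y\rho$. We define
\[
\fn_y=\bigoplus_{\beta\in\Psi(y)}\fg_\beta,\qquad
\fn_y^-=\bigoplus_{\beta\in\Psi(y)}\fg_{-\beta},\qquad
\fn_y'=\bigoplus_{\beta\in\Phi^+\setminus\Psi(y)}\fg_\beta .
\]
Then $\fg=\Ad(y)\fb\oplus\fn_y'\oplus\fn_y^-$. The stabilizer $B_y\subseteq B$ of $e_y$ has Lie algebra $\fb_y=\ft\oplus\fn_y$.

Let $C^y=\exp(\fn_y^-)e_y$ be the opposite cell, and let $X^y$ be its closure. Since $X^v=w_0X(w_0v)$, the variety $X(w_0v)$ is smooth at $e_{w_0w}$ if and only if $X^v$ is smooth at $e_w$. In that case $X^v$ is smooth at $e_y$ for all $y\in[v,w]$. We write $\check X^v$ for the corresponding variety of $\check G$.

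Let $\Omega_y$ be the translate by $y$ of the open opposite cell. The action map $\exp(\fn_y')\times C^y\to\Omega_y$ is an isomorphism, and by \cite[Lemma A4]{KL} we have
\begin{equation}\label{eq:slices}
\begin{aligned}
X(w)\cap\Omega_y&\cong\exp(\fn_y')\times(X(w)\cap C^y),\\
X^v\cap\Omega_y&\cong\exp(\fn_y^-)\times(X^v\cap C(y)).
\end{aligned}
\end{equation}
We call the second factors \emph{slices}. They are irreducible and normal, because Schubert varieties are \cite[Chapter 3]{BK}.

The Killing form identifies the conormal space to $C(v)\subseteq G/B$ at $e_v$ with $\fn_v$. The conormal space to $C(v)$ in $X(w)$ is
\[
\fm(v,w)=\bigl(T_{e_v}X(w)/T_{e_v}C(v)\bigr)^*,
\]
where $T_{e_v}$ is the Zariski tangent space. It is the quotient of $\fn_v$ by a $B_v$-submodule, hence by an ideal. Since $B$ is transitive on $C(v)$, the conormal bundle has an open $B$-orbit if and only if $[\fb_v,x]=\fm(v,w)$ for some $x\in\fm(v,w)$.

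\begin{definition}
Let $R(v,w)\subseteq\Psi(v)$ be the set of weights of $\fm(v,w)$. For a set $R$ of positive roots and $\beta\in R$, the \emph{height} $\hgt(\beta)$ of $\beta$ in $R$ is the largest $k$ such that $\beta=\gamma_1+\dots+\gamma_k$, with all $\gamma_i$ and all partial sums $\gamma_1+\dots+\gamma_i$ in $R$. We write $R_k(v,w)$ for the set of roots of height $k$ in $R(v,w)$.
\end{definition}

Since $[E_\gamma,E_\delta]\neq0$ whenever $\gamma+\delta$ is a root, $R_k(v,w)$ is the set of weights of the $k$-th lower central quotient of $\fm(v,w)$.

\subsection{Atoms and Invariant Curves}

An \emph{atom} of $[v,w]$ is a root $\alpha\in\Phi^+$ such that $s_\alpha v$ covers $v$ and $s_\alpha v\preceq w$. For $y\succeq v$, we put
\[
D(y)=\{\beta\in\Phi^+: v\preceq s_\beta y\prec y\}.
\]
The exponential map identifies $C(y)$ with $\fn_y'$ and $C^v$ with $\fn_v^-$. In either case, we write $p_\beta$ for the coordinate dual to $E_{\pm\beta}$. The $\beta$-th coordinate line lies in $X^v\cap C(y)$ if and only if $\beta\in D(y)$. It lies in $X(w)\cap C^v$ if and only if $s_\beta v\preceq w$. The next lemma is standard \cite{Carrell}.

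\begin{lemma}\label{lem:finite}
The projection of a slice to the span of the coordinate lines that it contains is a finite map. If the slice is smooth at the origin, these lines span its tangent space there.
\end{lemma}

\begin{proof}
A one-parameter subgroup of $T$ contracts the slice to the origin, so it suffices to show that the fiber over $0$ is a point. Otherwise this fiber contains a $T$-stable curve. As no two positive roots are proportional, the curve is a coordinate line, which is impossible. In the smooth case, for each tangent weight $\beta$, the fixed locus of $(\ker\beta)^\circ$ is a curve, and hence is the corresponding coordinate line.
\end{proof}

The rank two argument below goes back to Dyer \cite{Dyer}.

\begin{lemma}\label{lem:atoms}
Let $v\preceq w$.
\begin{enumerate}
\item Every atom of $[v,w]$ lies in $R_1(v,w)$.
\item If $p_\beta$ is not identically zero on $X(w)\cap C^v$, then $\beta$ is a nonnegative linear combination of atoms of $[v,w]$.
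\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha$ is an atom, then the normal variety $X(s_\alpha v)$ is smooth along the codimension one cell $C(v)$. Thus $\fm(v,s_\alpha v)=\C E_\alpha$, and this is an abelian quotient of $\fm(v,w)$.

(2) By Lemma~\ref{lem:finite}, $p_\beta$ satisfies a homogeneous integral equation with nonzero constant term over the ring generated by the $p_\gamma$ with $v\prec s_\gamma v\preceq w$. So a positive multiple of $\beta$ is a sum of such roots $\gamma$, and we may assume $s_\beta v\preceq w$. We induct on $\ell(s_\beta v)$.

For a plane $P$ spanned by $\beta$ and another root, put $\ell_P(y)=|(\Phi^+\cap P)\setminus\Psi(y)|$. Then
\[
\ell(s_\beta v)-\ell(v)-1=\sum_P\bigl(\ell_P(s_\beta v)-\ell_P(v)-1\bigr).
\]
If $\beta$ is not an atom, some summand is positive. Let $W_P$ be the corresponding dihedral group, and let $v'$ be the minimal element of $W_Pv$. The map $a\mapsto av'$ preserves Bruhat order, and $\ell_P(av')$ is the length of $a$ in $W_P$. The set $\Psi(v)\cap P$ consists of consecutive roots, and its two outer roots $\gamma,\delta$ satisfy
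\[
\ell_P(s_\gamma v)=\ell_P(s_\delta v)=\ell_P(v)+1<\ell_P(s_\beta v).
\]
Hence $s_\gamma v,s_\delta v\prec s_\beta v$. As $\beta$ is a positive combination of $\gamma$ and $\delta$, the induction is complete.
\end{proof}

\section{A Criterion for the Existence of an Open Orbit}\label{sec:criterion}

In this section we use the notation of Theorem~\ref{thm:solvable}, and we write $\fh=\ft\ltimes\fu$. We call $\fu$ \emph{prehomogeneous} if $[\fh,x]=\fu$ for some $x\in\fu$, that is, if the orbit of some $x$ is open. This property passes to quotients by $\ft$-stable ideals.

\subsection{Solvable Groups}

For $s\in\ft$, let $\fu(s)$ be the centralizer of $s$ in $\fu$. Both halves of Theorem~\ref{thm:solvable} come from the following observation.

\begin{lemma}\label{lem:jordan}
Let $s\in\ft$ and $x\in\fu$. Then $s+x$ is $U$-conjugate to $s+x'$ for some $x'\in\fu(s)$. For any such $x'$,
\[
[\fh,s+x]=\fu\quad\Longleftrightarrow\quad[\ft+\fu(s),x']=\fu(s).
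\]
In particular, if $\fu$ is prehomogeneous, then so is every $\fu(s)$.
\end{lemma}

\begin{proof}
We have $\fu=\fu(s)\oplus[s,\fu]$. Conjugating successively by elements of $\exp\fu^1,\exp\fu^2,\dots$ removes the component in $[s,\fu]$. The operator $\ad(s+x')$ preserves the eigenspaces of $\ad s$ on $\fh$. It is invertible on those with nonzero eigenvalue, and it equals $\ad x'$ on $\ft+\fu(s)$. This gives the equivalence. Finally, if $[\fh,x]=\fu$, then $[\fh,\epsilon s+x]=\fu$ for small $\epsilon\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Suppose first that $\fu$ is prehomogeneous, and fix $k$. Passing to a quotient, we may assume that $\fc=\fu^k$ is central in $\fu$. Let $F\subseteq\ft^*$ be the span of $R_k$, and let $s$ be a general element of $F^\perp$. Then $\fu(s)$ is the sum of the weight spaces with weights in $F$, and it contains $\fc$. By Lemma~\ref{lem:jordan}, there is $x'\in\fu(s)$ for which
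\[
\ad x'\colon(\ft/F^\perp)\oplus\fu(s)\longrightarrow\fu(s)
\]
is surjective. Its kernel has dimension $\dim F\le\dim\fc$, and it contains both $\fc$ and $x'$. Hence $\dim F=\dim\fc$, so $R_k$ is independent. Also $x'\in\fc$, so that $\fu(s)=[\ft+\fu(s),x']\subseteq\fc$. Therefore no weight of $\fu/\fc$ lies in $F$. This proves \eqref{eq:L}.

Conversely, assume \eqref{eq:L}. Choose $h\in\ft$ with $\alpha(h)=1$ for all $\alpha\in R_1$. Then $h$ acts by $k$ on $\fu^k/\fu^{k+1}$. So $\fu=\bigoplus_{k\geq 1}\fu_k$ is graded and generated by $\fu_1$, and $\fu_k$ has a basis of weight vectors $E_\beta$ with distinct weights $\beta\in R_k$. Put $x=\sum_{\alpha\in R_1}E_\alpha$. We have $[\ft,x]=\fu_1$, and we show by induction that $[\fu_{k-1},x]=\fu_k$ for $k\ge2$. We may assume $\fu_{k+1}=0$.

For $\beta\in R_k$, let $\fu[\beta]$ be the quotient of $\fu$ by the span of the $E_\gamma$ with $\gamma\in R_k\setminus\{\beta\}$. Some bracket $[E_\delta,E_\alpha]$ with $\delta\in R_{k-1}$ and $\alpha\in R_1$ is a nonzero multiple of $E_\beta$. Hence $E_\beta$ occurs in $[E_\delta,x]$. Together with the induction hypothesis, this shows that the image of $x$ has an open orbit in $\fu[\beta]$.

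By \eqref{eq:L}, there is $s\in\ft$ with $\fu(s)=\fu_k$. After scaling $s$, we may assume that $[\fh,s+x]$ maps onto every $\fu[\beta]$. Conjugate $s+x$ to $s+x'$ with $x'=\sum_{\beta\in R_k}f_\beta E_\beta$. Lemma~\ref{lem:jordan}, applied to $\fu[\beta]$, shows that $f_\beta\neq0$. Since $R_k$ is independent, it follows that $[\ft,x']=\fu_k$. The same lemma, applied to $\fu$, now gives $[\fh,s+x]=\fu$.

It remains to take components in degree $k$. For $\zeta\in\fh$, the component of $[\zeta,s+x]$ in $\fu_k$ is $[\zeta_{k-1},x]$, because $s$ centralizes $\fu_k$. Thus $[\fu_{k-1},x]=\fu_k$.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $v\preceq w$ be arbitrary. The conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit if and only if, for every $k$, the set $R_k(v,w)$ is linearly independent and its span contains no root of $R(v,w)$ of smaller height.
\end{corollary}

For $\GL_n$, regard each root as an edge on $n$ vertices. The criterion then says that each $R_k(v,w)$ is a forest, and that no edge of smaller height joins two vertices of one of its trees. This is an alternative to the criterion of \cite[Theorem 1.3]{Aoki}.

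\begin{remark}\label{rem:B2}
In type $B_2$, let $\alpha$ be the short simple root and $\beta$ the long one, and take $w=w_0$. For $v=s_\alpha$, the three roots $\beta$, $\alpha+\beta$, $2\alpha+\beta$ all have height one, so there is no open orbit. However, $X(w_0v)=X(s_\beta s_\alpha s_\beta)$ is smooth. For $v=s_\beta$, we have $R_1=\{\alpha,\alpha+\beta\}$ and $R_2=\{2\alpha+\beta\}$, so there is an open orbit. However, $X(s_\alpha s_\beta s_\alpha)$ is singular. Passing to $\check G$ exchanges the two cases.
\end{remark}

\subsection{Free Arrangements}

Suppose that $\fu$ is prehomogeneous, and keep the grading and the element $x$ above, with $\ft$ in degree zero. The centralizer of $x$ in $\fh$ is graded, of dimension $\dim\ft$. We call the degrees $m_i$ of a homogeneous basis the \emph{exponents}. An integer $k\geq1$ occurs $|R_k|-|R_{k+1}|$ times among them.

\begin{proposition}\label{prop:free}
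If $\fu$ is prehomogeneous, then no two of its weights are proportional, and their kernels form a free arrangement in $\ft$ with exponents $m_i$.
\end{proposition}

\begin{proof}
Let $\beta$ be a weight, and let $s\in\ker\beta$ be general. The weights of the prehomogeneous algebra $\fu(s)$ lie on a line. By Theorem~\ref{thm:solvable} it has one generator, so $\fu(s)=\C E_\beta$. By Lemma~\ref{lem:jordan}, $s+x$ is conjugate to $s+fE_\beta$ with $f\ne0$.

Let $\zeta_m$ be an element of degree $m$ in our basis of the centralizer. Since $\ad x$ is onto, we can solve $[\zeta_{j-1}(s),x]=-[\zeta_j(s),s]$ for $j=m,\dots,1$, where $\zeta_j(s)\in\fh_j$ is a homogeneous polynomial of degree $m-j$ in $s\in\ft$. Then $\zeta(s)=\sum_j\zeta_j(s)$ commutes with $s+x$. For general $s\in\ker\beta$, conjugating this relation as above and taking the coefficient of $E_\beta$ gives $f\beta(\zeta_0(s))=0$. So the vector field $\zeta_0$ on $\ft$ is tangent to each $\ker\beta$.

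The elements $\zeta(s)$ obtained from our basis are independent at $s=0$, hence for general $s$. For such $s$, no nonzero element of $\fu$ commutes with $s+x$, so the vectors $\zeta_0(s)$ are independent too. Their degrees add up to $\sum_kk(|R_k|-|R_{k+1}|)=\dim\fu$, the number of hyperplanes. By Saito's criterion \cite[\S4.2]{OT}, they form a basis of the module of logarithmic vector fields.
\end{proof}

For quotients of $\fn$, this is the theorem of \cite{ABCHT} on ideal arrangements. For $\fu=\fn_v$, together with Theorem~\ref{thm:main}, it gives a uniform proof that smooth Schubert varieties have free inversion arrangements. Slofstra \cite{Slofstra} proved this case by case, more generally for rationally smooth ones.

\section{Zeros of Vector Fields on a Slice}\label{sec:zeros}

Throughout this section we fix $v\preceq w$ and a set $\Sigma\subseteq\Psi(v)$ containing the atoms of $[v,w]$. We assume given a rational coweight $h\in\ft$ with $\alpha(h)=1$ for all $\alpha\in\Sigma$, and we put $x=\sum_{\alpha\in\Sigma}E_\alpha$.

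\subsection{Defining the Zero Scheme}

Each $\xi\in\fb$ defines a vector field on $G/B$. Consider the zero scheme
\[
\mcS=\{(p,\xi)\in G/B\times\fb:\xi_p=0\}.
\]
It has two maps $s,z\colon\mcS\to\ft$. For $p=gB$, they are the $\ft$-components of $\xi$ and of $\Ad(g^{-1})\xi\in\fb$. The scheme-theoretic preimage $\mcS_y$ of $C(y)$ is the vector bundle $B\times^{B_y}\fb_y$. It is smooth of dimension $\dim\fb$, and $z=y^{-1}s$ on it.

For $\beta\in\Phi^+$, let $\fb^{(\beta)}\subseteq\fb$ be the open set on which $\gamma(s)\ne0$ for all $\gamma\in\Phi^+\setminus\{\beta\}$.

\begin{lemma}\label{lem:local}
Over the locus where $s$ is regular, $\mcS$ is the disjoint union of the schemes $\mcS_y$. Over $\fb^{(\beta)}$, it is a disjoint union of open and closed subschemes supported on the sets $\mcS_{y'}\cup\mcS_y$, where $y'\prec y=s_\beta y'$. Moreover, there are regular maps $u\colon\fb^{(\beta)}\to\exp\fn$ and $c\colon\fb^{(\beta)}\to\C$ such that
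\[
\fb^{(\beta)}\times\C\longrightarrow G/B\times\fb,\qquad(\xi,a)\longmapsto\bigl(u\exp(aE_{-\beta})e_{y'},\xi\bigr)
\]
identifies the hypersurface $a(\beta(s)+ca)=0$ with an open subscheme of $\mcS$. In it, $\mcS_{y'}$ is given by $a=0$ and $\mcS_y$ by $a\neq0$.
\end{lemma}

\begin{proof}
Removing root components in order of increasing height in $\Phi^+$, we can write $\xi=\Ad(u)(s+cE_\beta)$, with $u$ and $c$ regular on $\fb^{(\beta)}$. For regular $s$ we can remove $cE_\beta$ too, which proves the first statement. After translating by $u^{-1}$, we may assume $\xi=s+cE_\beta$.

This element lies in the Levi subalgebra with roots $\pm\beta$. The Levi subgroup preserves each of the disjoint $T$-stable curves joining a pair $e_{y'},e_{s_\beta y'}$. Every zero of $\xi$ lies on one of these curves, since this is true of its semisimple part. At such a zero, the eigenvalues of $\xi$ on the normal space to the curve have the form $\pm\gamma(s)$ with $\gamma\in\Phi^+\setminus\{\beta\}$, so they are nonzero. Hence the zero scheme lies in the curves scheme-theoretically. In the coordinate $a$ on the curve, the vector field is $-(\beta(s)a+ca^2)\partial_a$.
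\end{proof}

\begin{definition}
Let $\mcZ\subseteq\mcS$ be the subscheme given by
\[
p\in C^v,\qquad \xi\in x+\ft+\fn_v'.
\]
Put $\mcZ_y=\mcZ\cap\mcS_y$, and let $Z_y$ be its closure in $\mcZ$, with the reduced structure. Let $\mcZ(w)\subseteq\mcZ$ be the scheme-theoretic preimage of $X(w)$, and let $A$ be its coordinate ring.
\end{definition}

Over $\Omega_v$, the scheme $\mcZ$ is cut out of $\mcS$ by $\dim\fn_v'+\dim\fn_v=\dim\fn$ equations. So each component of $\mcZ_y$ has dimension at least $r$.

For $p\in C^v$, we have $T_p(G/B)=T_pC^v\oplus\fn_v'\cdot p$. Hence the equation $\xi_p=0$ expresses the $\fn_v'$-component of $\xi$ as a regular function of $p$ and $s$. Thus $A$ is generated by the coordinates of $s$ and by the $p_\beta$. The formula
\[
t\cdot(p,\xi)=\bigl(t^{-h}p,\;t\Ad(t^{-h})\xi\bigr)
\]
defines an action of a finite cover of $\C^\times$ on $\mcZ$. It gives a $\mathbb Q$-grading of $A$, in which $s$ and $z$ have degree $1$ and $p_\beta$ has degree $\beta(h)$. By Lemma~\ref{lem:atoms}(2), this grading is positive. Its vertex is the point $o=(e_v,x)$.

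\begin{lemma}\label{lem:tangent}
The image of $x$ has an open $B_v$-orbit in $\fm(v,w)$ if and only if $A$ is generated by the coordinates of $s$ and $z$.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, the second condition says that $(ds,dz)$ is injective on $T_o\mcZ(w)$. The Killing form identifies $T_{e_v}(X(w)\cap C^v)\subseteq\fn_v^-$ with $\fm(v,w)^*$. A tangent vector at $o$ is a triple $(\zeta,\dot s,\nu)\in\fm(v,w)^*\times\ft\times\fn_v'$ such that
\[
\dot s+\nu-[\zeta,x]\in\Ad(v)\fb .
\]
This condition determines $\nu$, and it says that $[\zeta,x]$ has no component in $\fn_v^-$. The value of $dz$ is $v^{-1}(\dot s-[\zeta,x]_\ft)$. So the kernel of $(ds,dz)$ consists of the $\zeta$ for which $[\zeta,x]$ is orthogonal to $\fb_v$. This is the annihilator of $[\fb_v,x]$ in $\fm(v,w)^*$.
\end{proof}

\subsection{The Degree Formula}

For a homogeneous irreducible subvariety $Z\subseteq\mcZ(w)$ of dimension $d$, put
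\[
\deg Z=\lim_{q\to1^-}(1-q)^d\sum_j\dim\C[Z]_j\,q^j .
\]
This is a positive rational number, and we extend it additively to cycles. If $f$ is homogeneous of positive degree and is nonzero on $Z$, then comparing Hilbert series gives
\begin{equation}\label{eq:bezout}
\deg(\operatorname{div}f)=\deg f\cdot\deg Z .
\end{equation}

\begin{definition}
An element $y\in[v,w]$ is \emph{split} if $\mcZ_y$ is reduced and $s\colon Z_y\to\ft$ is an isomorphism.
\end{definition}

For instance, $v$ is split, since $\mcZ_v=\{e_v\}\times(x+\ft)$.

\begin{proposition}\label{prop:degree}
Let $v\prec y\preceq w$, and suppose that every $y'$ with $v\preceq y'\prec y$ is split. For $\beta\in D(y)$, put $H_\beta=Z_{s_\beta y}\cap\{\beta(s)=0\}$. Then $\mcZ_y$ is nonempty, reduced, and of pure dimension $r$. There is a partition of $D(y)$ into nonempty sets $D_Z$, indexed by the irreducible components $Z$ of $Z_y$, such that
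\begin{equation}\label{eq:degree}
Z\setminus\mcZ_y=\bigcup_{\beta\in D_Z}H_\beta
\qquad\text{and}\qquad
\deg Z\cdot(h-yv^{-1}h)=\sum_{\beta\in D_Z}\beta^\vee .
\end{equation}
\end{proposition}

\begin{proof}
We first describe $\mcZ$ near a general point $b$ of $H_\beta$. Put $y'=s_\beta y$. The point $b$ lies over $\fb^{(\beta)}$, where $\mcS_{y'}$ is closed in $\mcS$, so $b\in\mcZ_{y'}$. Pull back the $\dim\fn$ equations of $\mcZ$ to a neighborhood of $b$ in $\fb^{(\beta)}\times\C$, using Lemma~\ref{lem:local}. They define a scheme $M$ of dimension at least $r+1$ at $b$. The subscheme $M\cap\{a=0\}$ is $\mcZ_{y'}$, on which $s$ is an open embedding. Hence $M$ is smooth at $b$, with local coordinates $(s,a)$. Inside $M$, the scheme $\mcZ$ is given by $a(\beta(s)+ca)=0$. It follows that $Z_y$ is, near $b$, the smooth hypersurface $\beta(s)+ca=0$, and that $a$ is a local equation of $H_\beta$ in it. In particular, exactly one component of $Z_y$ contains $H_\beta$, and $\mcZ_y$ is generically reduced along that component. Let $D_Z$ be the set of $\beta\in D(y)$ with $H_\beta\subseteq Z$.

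Let $\lambda$ be a regular dominant weight. Embed $G/B$ in the projective space of the irreducible module of highest weight $\lambda$, and let $\pi_{y\lambda}$ be the coordinate of the extremal weight vector of weight $y\lambda$. The function $\Delta=\pi_{y\lambda}/\pi_{v\lambda}$ is regular on $C^v$ and has degree $\langle v\lambda-y\lambda,h\rangle$. On $X(y)\cap C^v$, it vanishes exactly outside $C(y)$.

Put $n=\langle y'\lambda,\beta^\vee\rangle=-\langle y\lambda,\beta^\vee\rangle$. Applying $\exp(aE_{-\beta})$ to a vector of weight $y'\lambda$ gives a vector whose lowest component has weight $y\lambda$ and is a nonzero multiple of $a^n$. This component is unchanged by $u$. So $\Delta$ vanishes to order $n$ along $H_\beta$ on $Z_y$.

Now let $Z$ be any component of $Z_y$. It contains $o$, so $Z\setminus\mcZ_y=Z\cap\{\Delta=0\}$ is nonempty and has pure codimension one in $Z$. This set lies in the union of the $Z_{y'}$ with $y'\prec y$, and by Lemma~\ref{lem:local} the element $s$ is nowhere regular on it. Since $\dim Z\geq r$, we conclude that $\dim Z=r$, and that each component of $Z\setminus\mcZ_y$ maps isomorphically onto a root hyperplane $\ker\beta$. By Lemma~\ref{lem:local}, the general point of such a component lies in $\mcZ_{s_\beta y}$, and $s_\beta y\prec y$. So $\beta\in D(y)$, and the component is $H_\beta$. This proves the first formula in \eqref{eq:degree} and shows that $D_Z\neq\emptyset$.

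The scheme $\mcZ_y$ is therefore a generically reduced local complete intersection, so it is reduced. It is nonempty because $D(y)$ is. Finally, each $H_\beta$ has degree one, so \eqref{eq:bezout} gives
\[
\deg Z\cdot\langle v\lambda-y\lambda,h\rangle=-\sum_{\beta\in D_Z}\langle y\lambda,\beta^\vee\rangle .
\]
As this holds for all regular dominant $\lambda$, the second formula follows.
\end{proof}

\begin{theorem}\label{thm:split}
All elements of $[v,w]$ are split if and only if
\begin{equation}\label{eq:identity}
\sum_{\beta\in D(y)}\beta^\vee=h-yv^{-1}h\qquad\text{for all }y\in[v,w].
\end{equation}
Both conditions hold if the image of $x$ has an open orbit in $\fm(v,w)$.
\end{theorem}

\begin{proof}
Suppose that the orbit is open. By Lemma~\ref{lem:tangent}, $(s,z)$ is a closed embedding of $\mcZ(w)$. Since $z=y^{-1}s$ on $Z_y$, the map $s\colon Z_y\to\ft$ is a closed embedding. Induction with Proposition~\ref{prop:degree} shows that every $y$ is split. If every $y$ is split, then $\deg Z_y=1$, and \eqref{eq:degree} gives \eqref{eq:identity}.

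Now assume \eqref{eq:identity}. We prove by induction that each $y\succ v$ is split. If $y=s_\alpha v$ covers $v$, then $x$ has nonzero image in $\fm(v,y)=\C E_\alpha$. So the previous paragraph applies, with $y$ in place of $w$.

Otherwise $|D(y)|\ge2$. By \eqref{eq:degree} and \eqref{eq:identity}, the degrees of the components of $Z_y$ add up to one. If a component $Z$ does not dominate $\ft$, then its image contains only one hyperplane. In that case $D_Z=\{\beta\}$, and $\beta^\vee$ is proportional to $h-yv^{-1}h$. This can happen for at most one $\beta\in D(y)$, so some component $Z$ dominates $\ft$.

The fiber $Z\cap\{s=0\}$ meets $\{\Delta=0\}$ only in $o$, so its dimension is at most one. Hence $Z\cap s^{-1}(L)$ is a curve for a general line $L\subseteq\ft$ through the origin. Applying \eqref{eq:bezout} successively to $r-1$ linear forms defining $L$, we obtain
\[
1\geq\deg Z=\sum_Cn_C\deg C,
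\]
where $C$ runs over the components of this curve and the $n_C$ are positive integers. Some $C$ maps onto $L$. Then $\C[C]$ is a finite free $\C[L]$-module, and its rank is $\deg C$.

It follows that $\deg Z=1$, so that $Z=Z_y$. It also follows that $C$ is the only component, and that it maps isomorphically to $L$. Thus $s\colon Z_y\to\ft$ has fiber $\{o\}$ over $0$, so it is finite, and its general fiber is one point. A finite birational map onto $\ft$ is an isomorphism, so $y$ is split.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to interpret \eqref{eq:identity} on the flag variety of $\check G$, and to identify the ring $A$.

\subsection{Preliminary Lemmas}

We state the first lemma for $G$, and we will apply it to $\check G$. Its hypothesis on $\eta$ is the condition for a Schubert variety to be $\mathbb Q$-Gorenstein at a point, as in \cite{WY,LRY}.

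\begin{lemma}\label{lem:smooth}
Let $v\preceq w$, and let $\eta$ be a rational weight such that $\langle\eta,\alpha^\vee\rangle=1$ for all atoms $\alpha$ of $[v,w]$. If
\[
\sum_{\beta\in D(w)}\beta=\eta-wv^{-1}\eta,
\]
then $X^v$ is smooth at $e_w$.
\end{lemma}

\begin{proof}
Let $\mathcal L_\lambda$ be the line bundle on $G/B$ whose fiber at $e_y$ has weight $-y\lambda$. By Chevalley's formula and Ramanathan's description of the canonical sheaf \cite[Theorem 4.2]{Ram}, we have on $X^v$
\[
\mathcal L_\lambda\sim\sum_\alpha\langle v\lambda,\alpha^\vee\rangle X^{s_\alpha v},
\qquad
-K\sim\sum_\alpha\bigl(1+\langle v\rho,\alpha^\vee\rangle\bigr)X^{s_\alpha v},
\]
where the sums run over all covers $s_\alpha v$ of $v$. Let $O\subseteq X^v$ be the complement of the divisors $X^{s_\alpha v}$ with $s_\alpha v\not\preceq w$. It contains $e_v$ and $X^v\cap\Omega_w$. Put $\lambda=\rho+v^{-1}\eta$, and choose $N>0$ with $N\lambda$ integral. Then $\mathcal O(NK)\cong\mathcal L_{-N\lambda}$ on $O$.

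Two $T$-linearizations of a line bundle on an irreducible variety differ by a character. At the smooth point $e_v$, the fiber of $\mathcal O(NK)$ has weight $N(\rho+v\rho)$. So at $e_w$ it has weight
\[
N(\rho+v\rho+w\lambda-v\lambda)=N(\rho+w\rho)-N(\eta-wv^{-1}\eta).
\]
The first term is the contribution of the factor $\exp(\fn_w^-)$ in \eqref{eq:slices}. The slice $Y=X^v\cap C(w)$ is contracted to $e_w$ by a one-parameter subgroup of $T$. Hence $\mathcal O(NK_Y)$ is generated by a section $\varpi$ of weight
\[
-N(\eta-wv^{-1}\eta)=-N\sum_{\beta\in D(w)}\beta .
\]

By Lemma~\ref{lem:finite}, the functions $p_\beta$ with $\beta\in D(w)$ define a finite map on $Y$. Choose $D'\subseteq D(w)$ such that the $p_\beta$ with $\beta\in D'$ form a transcendence basis of $\C(Y)$. Since $Y$ is normal,
\[
\Bigl(\bigwedge_{\beta\in D'}dp_\beta\Bigr)^{\otimes N}=f\varpi
\]
for a nonzero $f\in\C[Y]$, and $f$ has weight $N\sum_{\beta\in D(w)\setminus D'}\beta$. But $\C[Y]$ is generated by functions whose weights are negative roots. Thus $D'=D(w)$ and $f$ is constant. The finite surjection $Y\to\C^{D(w)}$ is therefore \'etale in codimension one. By purity of the branch locus it is \'etale, so $Y$ is smooth.
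\end{proof}

\begin{definition}
Let $\mcH$ be the ring of tuples $(f_y)_{y\in[v,w]}$ of polynomials on $\ft$ such that $\beta$ divides $f_y-f_{s_\beta y}$ whenever $y$ and $s_\beta y$ lie in $[v,w]$. Let $\mcH_0\subseteq\mcH$ be the $\C$-subalgebra generated by the tuples $(\mu)_y$ and $(y\mu)_y$, for $\mu\in\ft^*$.
\end{definition}

By Borel's presentation, $\mcH_0$ is the image of $H_T^*(G/B;\C)$ under restriction to the points $e_y$ with $y\in[v,w]$.

\begin{lemma}\label{lem:gkm}
If $X(w)$ is smooth, then $\mcH_0=\mcH$. Moreover, $\mcH$ is then a free $\C[\ft]$-module with one generator of degree $\ell(w)-\ell(y)$ for each $y\in[v,w]$.
\end{lemma}

\begin{proof}
Since $X(w)$ is smooth, each $X(y)\subseteq X(w)$ has a class in $H_T^*(X(w);\C)$. This ring is a quotient of $H_T^*(G/B;\C)$, so the class restricts to an element $\tau_y\in\mcH_0$. It vanishes at every $y'\not\preceq y$. At $y$, it is the product of the normal weights of $C(y)$ in $X(w)$. By Lemma~\ref{lem:finite}, these are the roots $-\beta$ with $y\prec s_\beta y\preceq w$.

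Let $f\in\mcH$ be nonzero, and let $y$ be maximal with $f_y\neq0$. Then $f_y$ is divisible by all of these roots. Subtracting a multiple of $\tau_y$ removes $f_y$, and changes no entry outside $[v,y]$. By induction, the $\tau_y$ span $\mcH$. They are independent by triangularity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:gkm}, the following theorem contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
Let $v\preceq w$.
\begin{enumerate}
\item If $B_v$ has an open orbit in $\fm(v,w)$, then $\check X^v$ is smooth at $e_w$.
\item Suppose that $X(w)$ is smooth at $e_v$. Then $B_v$ has an open orbit in $\fm(v,w)$ if and only if $\check X^v$ is smooth at $e_w$ and $\mcH_0=\mcH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\Sigma=R_1(v,w)$. This set contains the atoms by Lemma~\ref{lem:atoms}. By Theorem~\ref{thm:solvable}, it is independent, so a rational $h$ as in Section~\ref{sec:zeros} exists, and the image of $x$ has an open orbit. Theorem~\ref{thm:split} gives
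\[
\sum_{\beta\in D(w)}\beta^\vee=h-wv^{-1}h .
\]
The coroots of $G$ are the roots of $\check G$, and $h$ is a rational weight of $\check G$. So Lemma~\ref{lem:smooth}, applied to $\check G$ with $\eta=h$, shows that $\check X^v$ is smooth at $e_w$.

(2) We begin with an observation used in both directions. Suppose that $h$ and $x$ are given as in Section~\ref{sec:zeros}, and that all elements of $[v,w]$ are split. The variety $X(w)\cap\Omega_v$ is smooth. So $\mcZ(w)$ is the zero scheme of a section of the rank $\ell(w)$ bundle $TX(w)$ on
\[
(X(w)\cap C^v)\times(x+\ft+\fn_v'),
\]
which is smooth of dimension $\ell(w)+r$. It is the union of the $Z_y\cong\ft$, so it is a local complete intersection. It is generically reduced by Lemma~\ref{lem:local}, and hence reduced. Thus $A$ is a finite free $\C[\ft]$-module, and it embeds in $\prod_y\C[Z_y]=\prod_y\C[\ft]$. By Proposition~\ref{prop:degree}, $Z_y$ and $Z_{s_\beta y}$ agree over $\ker\beta$. The coordinates of $s$ and $z$ give the tuples $(\mu)_y$ and $(y\mu)_y$. Therefore
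\begin{equation}\label{eq:sandwich}
\mcH_0\subseteq A\subseteq\mcH,
\end{equation}
and by Lemma~\ref{lem:tangent} the orbit of $x$ is open if and only if $A=\mcH_0$.

Assume that $\check X^v$ is smooth at $e_w$ and that $\mcH_0=\mcH$. For $y\in[v,w]$, put $\kappa(y)=\sum_{\beta\in D(y)}\beta^\vee$. The variety $\check X^v$ is smooth at $e_y$. By \eqref{eq:slices} and Lemma~\ref{lem:finite}, the determinant of its tangent space there has weight $\kappa(y)-\rho^\vee-y\rho^\vee$, where $\rho^\vee$ is half the sum of the positive coroots. If $y$ and $s_\beta y$ lie in $[v,w]$, the invariant curve joining the two fixed points lies in the smooth locus. The weights of a line bundle at the two ends of this curve differ by a multiple of $\beta^\vee$, and so $\kappa(y)-\kappa(s_\beta y)\in\C\beta^\vee$.

Under the identification $\ft\cong\ft^*$ given by the Killing form, $\kappa$ is thus an element of degree one in $\mcH=\mcH_0$. So $\kappa(y)=h+yh'$ for some $h,h'\in\ft$, which we may take to be rational. Since $\kappa(v)=0$, we get $\kappa(y)=h-yv^{-1}h$. Taking $y=s_\alpha v$ shows that $\alpha(h)=1$ for each atom $\alpha$. We can therefore apply Section~\ref{sec:zeros} with $\Sigma$ the set of atoms, and \eqref{eq:identity} holds. By Theorem~\ref{thm:split}, all elements of $[v,w]$ are split. Now \eqref{eq:sandwich} gives $A=\mcH_0$, so the orbit of $x$ is open.

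Conversely, assume that there is an open orbit, and choose $h$ and $x$ as in (1). Then $\mcH_0=A$ is a free $\C[\ft]$-module. As $\mcH$ is torsion free, it suffices to show that $\mcH_0=\mcH$ after localizing at each height one prime $\mathfrak p$ of $\C[\ft]$. For $y\neq y'$, the maps $y^{-1}s$ and $y'^{-1}s$ agree modulo $\mathfrak p$ only if $\mathfrak p=(\beta)$ and $y'=s_\beta y$ for a root $\beta$. In that case their difference vanishes to order exactly one. The equality of the localizations follows from the Chinese remainder theorem.
\end{proof}

\subsection{Consequences}

Combining our two theorems gives a test for smoothness of Schubert varieties. Unlike the pattern criterion of Billey--Postnikov \cite{BP}, it involves no list of obstructions.

\begin{corollary}\label{cor:smooth}
Let $u\in W$, and let $I=\{\beta^\vee:\beta\in\Phi^+,\ u^{-1}\beta\notin\Phi^+\}$. Then $X(u)$ is smooth if and only if, for every $k$, the elements of height $k$ in $I$ are linearly independent and their span contains no element of $I$ of smaller height.
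\end{corollary}

\begin{proof}
The variety $X(u)$ is smooth if and only if it is smooth at the identity coset. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:pairs} to $\check G$, with $v=w_0u$ and $w=w_0$. The set $R(v,w)$ is then $-w_0I$, and $-w_0$ is an automorphism of the root system.
\end{proof}

When $v$ is the identity, the following is the Kostant--Macdonald identity of \cite{AC}.

\begin{corollary}
Suppose that $X(w)$ is smooth and that $\check X(w_0v)$ is smooth at $e_{w_0w}$. Let $m_1,\dots,m_r$ be the exponents of $\fm(v,w)$. Then the hyperplanes $\ker\beta$ with $v\prec s_\beta v\preceq w$ form a free arrangement with exponents $m_i$, and
\[
\sum_{y\in[v,w]}q^{\ell(w)-\ell(y)}
=\prod_{\beta\in R(v,w)}\frac{1-q^{\hgt(\beta)+1}}{1-q^{\hgt(\beta)}}
=\prod_{i=1}^r(1+q+\dots+q^{m_i}).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} there is an open orbit, so the first claim follows from Proposition~\ref{prop:free} and Lemma~\ref{lem:finite}. Choose $h$ and $x$ as in the proof of Theorem~\ref{thm:full}(1). Then $\beta(h)=\hgt(\beta)$ on $R(v,w)$, and $A=\mcH$. The smooth slice $X(w)\cap C^v$ is an affine space with coordinates $p_\beta$, $\beta\in R(v,w)$. Projecting the vector field of $s+x$ to the slice along $\fn_v'$ gives a derivation $\partial$ of degree one. The ring $A$ is the quotient of $\C[\ft][p_\beta]$ by the regular sequence $(\partial p_\beta)$, whose terms have degrees $\hgt(\beta)+1$. Comparing its Hilbert series with Lemma~\ref{lem:gkm} gives the first equality. The second follows from the definition of the exponents.
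\end{proof}

\end{document}
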